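# The Yamabe flow on arbitrary manifolds: existence, and sharp uniqueness of instantaneously complete solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every noncompact Riemannian manifold of dimension $n\ge3$, complete or not, admits a largest Yamabe flow. We prove that an instantaneously complete Yamabe flow must equal this flow whenever the conformal class contains a complete metric with $\mathrm{Ric}\ge -o(r^2)$ and with scalar curvature $R\le-1$ or $R\ge0$. No bounds are imposed on the initial metric or on the solution. This extends Topping's uniqueness theorem from surfaces to all dimensions, and settles a conjecture and an open problem of Schulz. The hypotheses are sharp: on the complement of a Cantor set of dimension $(n-2)/2$ in $S^n$, the round metric is the initial value of a continuum of instantaneously complete flows. We also determine which domains in a closed manifold admit an instantaneously complete flow.

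## 1. Introduction

Throughout, $M$ is a connected noncompact manifold without boundary, of dimension $n\ge3$. A *Yamabe flow* is a family of metrics, smooth on $M\times[0,T)$, with
$$\partial_t g=-R_g\,g .$$
It is *instantaneously complete* if $g(t)$ is complete for every $t>0$. The initial metric may be incomplete.

### Previous results

On surfaces the Yamabe flow is the Ricci flow. Every surface admits an instantaneously complete flow (Giesen–Topping [GT]), and this flow is unique (Topping [T]). For $n\ge3$ the following was known.

*Existence.* Flows have been constructed on complete manifolds under curvature hypotheses [MA, Ma, S4], on edge spaces by Bahuaud–Vertman [BV], and on a class of incomplete singular manifolds by Shao [Sh]. Schulz notes in [S3, §2] that for a general noncompact manifold it is unknown whether any Yamabe flow exists.

*Instantaneous completeness.* Schulz constructed instantaneously complete flows from every conformally hyperbolic metric [S2]. He also showed that a closed manifold minus a closed $k$-dimensional submanifold admits such a flow exactly when $k>(n-2)/2$ [S3].

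*Uniqueness.* On hyperbolic space, Schulz [S1] proved uniqueness under two assumptions: the initial metric is bounded by a multiple of the Euclidean metric of the ball, and
$$g(t)\ge n(n-1)\,t\,g_{\mathbb H}. \tag{1.1}$$
He conjectured that instantaneous completeness implies (1.1), and proved this for rotationally symmetric flows. He also proved rigidity of the flow starting at $g_{\mathbb H}$ itself [S2]. For complements of submanifolds with $k>(n-2)/2$, he states uniqueness as an open problem [S3, §1.1].

### New results

**Theorem A (existence).** *Every smooth metric $g_0$ on $M$ is the initial value of a Yamabe flow $\hat g(t)$, $0\le t<\hat T$, with $\hat T>0$ and the following properties.*

1. *If $g(t)$, $0\le t<T$, is a Yamabe flow in the conformal class of $g_0$ with $g(0)\le g_0$, then $T\le\hat T$ and $g(t)\le \hat g(t)$.*
2. *$R_{\hat g(t)}\ge-1/t$.*
3. *If the conformal class contains a metric with $R\le-1$, then $\hat T=\infty$, and $\hat g(t)/t$ decreases, locally smoothly, to a metric $g_\infty$ with $R=-1$. This is the largest conformal metric with $R\le-1$.*

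We say that a complete metric $h$ has $\mathrm{Ric}_h\ge-o(r^2)$ if $\mathrm{Ric}_h\ge-k(r)h$ on the ball of radius $r$ about a fixed point, where $k(r)/r^2\to0$ as $r\to\infty$. Our main result is the following.

**Theorem B (uniqueness).** *Let $g_0$ be any smooth metric conformal to a complete metric $h$ with $\mathrm{Ric}_h\ge-o(r^2)$.*

1. *If $R_h\le-1$, then $\hat g$ exists for all time and is instantaneously complete, and every instantaneously complete Yamabe flow starting at $g_0$ coincides with it. Moreover $g_\infty$ is the only complete conformal metric with $R=-1$.*
2. *If $R_h\ge0$, then every Yamabe flow starting at $g_0$ coincides with $\hat g$.*

In particular, instantaneously complete flows are unique whenever the conformal class contains a complete metric of constant scalar curvature with Ricci curvature bounded below. On surfaces such a metric always exists, by uniformization, so this is the direct analogue of Topping's theorem. Part 1 is the substantial part. Part 2 follows the method of Herrero–Pierre [HP] and Grillo–Muratori–Punzo [GMP].

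Now let $(N,\bar g)$ be a closed connected manifold, $K\subset N$ a nonempty closed set, and $M$ a component of $N\setminus K$. Call $K$ *$\alpha$-thick* if there are $c,r_0>0$ such that its Hausdorff content satisfies $\mathcal H^\alpha_\infty(K\cap \bar B(y,r))\ge cr^\alpha$ for all $y\in K$ and $r<r_0$.

**Theorem C.** *If $K$ is $\alpha$-thick for some $\alpha>(n-2)/2$, then Theorem B(1) applies to every smooth metric on $M$ conformal to $\bar g$.*

This covers hyperbolic space, where it proves the conjecture (1.1) and gives uniqueness for all initial data. It covers complements of submanifolds of dimension $k>(n-2)/2$, which solves the problem in [S3]. It also covers the interior of any compact manifold with boundary, and any Lipschitz domain.

**Theorem D.** *For arbitrary closed $K$, an instantaneously complete Yamabe flow starting at $\bar g|_M$ exists if and only if $M$ carries a complete conformal metric with $R=-1$.*

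For a domain $M=S^n\setminus K$, Labutin [La] proved that the latter condition is equivalent to
$$\int_0^{1/2}\left(\frac{\mathcal C(K\cap B(y,r))}{\mathcal C(B(y,r))}\right)^{2/(n-2)}\frac{dr}r=\infty\qquad\text{for all }y\in K,$$
where $\mathcal C$ is the $W^{2,(n+2)/4}$ capacity. So this Wiener test also decides the existence of the flow.

Finally, Topping's theorem is false without further hypotheses in every dimension $n\ge3$.

**Theorem E (sharpness).** *There is a Cantor set $K\subset S^n$, of Hausdorff dimension $(n-2)/2$ and $\frac{n-2}2$-thick, such that the round conformal class of $M=S^n\setminus K$ has the following properties.*

1. *The round metric is the initial value of a continuum of instantaneously complete Yamabe flows. They exist for all time, satisfy $R\ge-1/t$, and are pairwise distinct at every $t>0$.*
2. *There is a continuum of complete metrics with $R=-1$.*
3. *Some complete scalar-flat metric is the initial value of two different complete flows.*
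4. *There is a complete metric with $R\le-1$ and $|\mathrm{Rm}|\le C(1+r)^2$. There is also a complete metric of bounded curvature.*

Thus in Theorem B(1) one cannot replace $o(r^2)$ by $O(r^2)$, or omit the condition on $R_h$. In Theorem C one cannot allow $\alpha=(n-2)/2$.

### Method

The main step is to deduce $g(t)\ge tg_\infty$ from completeness alone. Yau's Schwarz lemma is unavailable, because we have no curvature bound for $g(t)$. Instead, if the inequality fails, we build from the flow a supersolution of the *elliptic* Yamabe equation. This function must decay rapidly along a chain of balls going to infinity. An energy estimate then shows that $g(t)$ is incomplete at some time.

## 2. Preliminaries

Put
$$p=\frac{n+2}{n-2},\qquad \beta=\frac{n-2}4=\frac1{p-1},\qquad q=\beta+1=p\beta,\qquad a=2\beta,\qquad c_n=\frac{4(n-1)}{n-2}.$$
Then $1/p+1/q=1$, $ap=a+2$ and $n=2a+2$.

For a background metric $h$ let $L=c_n\Delta_h-R_h$. The metric $g=u^{1/\beta}h$ has $R_g=-u^{-p}Lu$, and the Yamabe flow becomes
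$$\partial_t(u^p)=q\,Lu. \tag{2.1}$$
The bound $R\ge-1/t$ says that $t^{-\beta}u$ is nonincreasing in $t$. If $u$ solves (2.1), so does $\lambda^{-\beta}u(x,\lambda t)$.

Subsolutions and supersolutions of (2.1) are nonnegative, continuous for $t\ge0$, and smooth for $t>0$. If $Lv\ge v^p$, then $t^\beta v$ is a subsolution. If $Lv\le v^p$, then $(1+t)^\beta v$ is a supersolution.

We use the equivalence of distributional and viscosity inequalities [I]. For continuous $w$ and $F$, the inequality $Lw\le F$ holds in distributions if and only if $L\chi(x)\le F(x)$ whenever a smooth function $\chi$ touches $w$ from below at $x$.

**Lemma 2.1.** *Let $v$ be a subsolution and $u$ a supersolution on $\Omega\times[0,T]$, with $v\le u$ at $t=0$. Put $z(x,t)=\int_0^t(v-u)_+\,dt'$. Then for each $t$,*
$$q\,Lz\ge(v^p-u^p)_+\quad\text{in distributions on }\Omega. \tag{2.2}$$
*Suppose also that $\Omega$ is precompact, that $u,v$ are continuous and $u>0$ on $\bar\Omega\times[0,T]$, and that $v\le u$ on $\partial\Omega\times[0,T]$. Then $v\le u$.*

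*Proof.* Kato's inequality gives
$$qL(v-u)_+\ge q1_{\{v>u\}}L(v-u)\ge\partial_t(v^p-u^p)_+.$$
Integrating in time gives (2.2). Under the extra hypotheses, $(v^p-u^p)_+\ge c\,\partial_tz$ for some $c>0$. So $z$ is a subsolution of the linear equation $c\,\partial_tz=qLz$ and vanishes on the parabolic boundary. Hence $z=0$. ∎

**Lemma 2.2.** *Let $\Phi>0$ be continuous with $L\Phi\le\Phi^p$. Let $v$ be smooth with $Lv\ge v^p$ where $v>0$. Then $v/\Phi$ has no interior local maximum with value greater than $1$.*

*Proof.* At such a maximum, with value $\mu$, the function $v/\mu$ touches $\Phi$ from below. Thus $v^p/\mu\le\Phi^p=v^p/\mu^p$, which forces $\mu\le1$. ∎

**Local upper bounds.** Let $0\le\eta\le1$ be smooth with compact support. On $\{\eta>0\}$, direct differentiation gives $L(\eta^{-a})\le\Lambda_\eta(\eta^{-a})^p$, where
$$\Lambda_\eta=C(n)\sup\big(|\nabla\eta|^2+|\Delta\eta|+|R_h|\eta^2\big).$$
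Compare with $\Lambda_\eta^\beta\eta^{-a}$ and with $(A+\Lambda_\eta t)^\beta\eta^{-a}$, which blow up where $\eta\to0$. For $v\ge0$ with $Lv\ge v^p$, and for solutions $u$ of (2.1), defined near $\operatorname{supp}\eta$, we obtain
$$\eta^2v^{1/\beta}\le\Lambda_\eta,\qquad \eta^2u^{1/\beta}\le\sup\big(\eta^2u(\cdot,0)^{1/\beta}\big)+\Lambda_\eta t. \tag{2.3}$$

**A local lower bound near $t=0$.** On a coordinate ball $\{|x|<\rho\}$ let $\psi=(\rho^2-|x|^2)^2$. Since $L\psi>0$ near the boundary, $L\psi\ge-\Lambda\psi^p$ for some $\Lambda>0$. So $(\varepsilon-\Lambda t)^\beta\psi$ is a subsolution. Every positive solution defined near the closed ball therefore satisfies
$$u\ge(\varepsilon-\Lambda t)^\beta\psi\qquad(0\le t<\varepsilon/\Lambda), \tag{2.4}$$
with $\varepsilon>0$ depending only on the ball and on $u(\cdot,0)$.

**Standard parabolic theory.** We use two consequences of the theory of uniformly parabolic equations [LSU].

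First, on a smooth precompact domain $\Omega$, the Dirichlet problem for (2.1) with positive smooth initial data and matching positive continuous boundary data has a positive solution for all time. It is continuous on $\bar\Omega\times[0,\infty)$ and smooth on $\Omega\times[0,\infty)$. Indeed, on bounded time intervals Lemma 2.1 gives the a priori bounds $\varepsilon\psi_0\le u\le(C+Ct)^\beta$. Here $\psi_0>0$ solves $c_n\Delta\psi_0=(\sup_\Omega|R_h|)\psi_0$ with boundary value $1$.

Second, solutions that are locally uniformly bounded above and away from zero are precompact in $C^\infty_{\rm loc}$. This holds up to $t=0$ if they share a smooth initial value.

We fix an exhaustion of $M$ by smooth connected precompact domains with $\bar\Omega_j\subset\Omega_{j+1}$.

## 3. Proof of Theorem A

Write $g_0=u_0^{1/\beta}h$. Let $u_{j,k}$ solve (2.1) on $\Omega_j$ with initial value $u_0$ and boundary value $(1+kt)^\beta u_0$.

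We use the scaling argument of Bénilan–Crandall [BC]. For $\lambda\ge1$, the solution $\lambda^{-\beta}u_{j,k}(x,\lambda t)$ has smaller initial and boundary data than $u_{j,k}$. By Lemma 2.1, $t^{-\beta}u_{j,k}$ is nonincreasing in $t$.

The $u_{j,k}$ increase with $k$ and are locally bounded by (2.3). So they converge to a smooth positive solution $u_j$ on $\Omega_j\times[0,\infty)$.

Let $u$ be a smooth solution on $\bar\Omega_j\times[0,T]$ with $u(\cdot,0)\le u_0$. For large $k$ we have $u\le(1+kt)^\beta u_0$ on $\partial\Omega_j$. Hence $u\le u_j$. In particular $u_{j+1}\le u_j$, so the limit
$$\hat u=\lim_{j\to\infty}u_j\ge0$$
exists. It dominates every solution on $M$ with initial value at most $u_0$, and $t^{-\beta}\hat u$ is nonincreasing. The same comparison shows that
$$\hat u\ge t^\beta v\quad\text{for every smooth }v\ge0\text{ on }M\text{ with }Lv\ge v^p. \tag{3.1}$$

Let $\hat T$ be the supremum of the times at which $\{\hat u(\cdot,t)>0\}$ has positive measure. By (2.4), $\hat T>0$. Fix $0<t_1<\hat T$. By monotonicity, $\{\hat u(\cdot,t_1)>0\}$ has positive measure.

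At time $t_1$, monotonicity and (2.3) give $Lu_j\le u_j^p/t_1\le Cu_j$ on each compact set, uniformly for large $j$. The elliptic weak Harnack inequality then gives, for each large $i$ and all large $j$,
$$\inf_{\Omega_i}u_j(\cdot,t_1)\ge c_i\int_{\Omega_i}u_j(\cdot,t_1)\ge c_i\int_{\Omega_i}\hat u(\cdot,t_1)>0 .$$
For $t\le t_1$ we have $u_j(\cdot,t)\ge(t/t_1)^\beta u_j(\cdot,t_1)$, and (2.4) covers times near $0$. So the $u_j$ are locally uniformly bounded away from zero on $M\times[0,\hat T)$, and converge smoothly there. This proves existence and statements 1 and 2.

Now suppose that some $v>0$ satisfies $Lv\ge v^p$. By (3.1), $\hat T=\infty$, and $t^{-\beta}\hat u$ decreases to a function $V\ge v$. The solutions $\lambda^{-\beta}\hat u(x,\lambda t)$ decrease to $t^\beta V$ as $\lambda\to\infty$, and the convergence is locally smooth for $t>0$. Thus $LV=V^p$. By (3.1),
$$v\le V\quad\text{for every smooth }v\ge0\text{ with }Lv\ge v^p. \tag{3.2}$$
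This proves statement 3 with $g_\infty=V^{1/\beta}h$. ∎

## 4. Completeness forces a lower bound

**Theorem 4.1.** *Let $h$ be complete, with $R_h\le-1$ and $\mathrm{Ric}_h\ge-o(r^2)$. Let $u$ be a smooth positive supersolution of (2.1) such that $u(\cdot,t)^{1/\beta}h$ is complete for every $t>0$. Then $u\ge t^\beta V$.*

Note that $V\ge1$, by (3.2). We argue by contradiction and suppose that $u(x_*,T)<T^\beta V(x_*)$ at some point $(x_*,T)$. Balls, gradients and integrals refer to $h$, and $\langle f\rangle_B$ denotes the mean of $f$ over $B$.

### Step 1. An elliptic supersolution

Define
$$w(x,t)=q\int_0^t\min\{u(x,t'),\,t'^\beta V(x)\}\,dt'.$$
Then $w=t^qV-qz$, where $z$ is the function of Lemma 2.1 for $v=t^\beta V$. So (2.2) gives, for each $t$,
$$Lw\le t^qV^p-(t^qV^p-u^p)_+=(\partial_tw/q)^p. \tag{4.1}$$
Since $w(x_*,T)<T^qV(x_*)$, we can fix $\tau\in(0,T)$ with $w(x_*,T)<(T-\tau)^qV(x_*)$. Put
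$$\Phi(x)=\min\Big\{V(x),\ \min_{\tau<t\le T}\frac{w(x,t)}{(t-\tau)^q}\Big\}.$$
Because $w(\cdot,\tau)>0$, the inner minimum is attained, at times that stay locally uniformly away from $\tau$. Thus $\Phi$ is positive and locally Lipschitz. We claim that
$$L\Phi\le\Phi^p. \tag{4.2}$$

Let $\chi$ touch $\Phi$ from below at $x$. If $\Phi(x)=V(x)$, then $L\chi(x)\le LV(x)=\Phi(x)^p$.

Otherwise let $t$ be a minimizing time. The time derivative of $(t-\tau)^{-q}w(x,t)$ is at most $0$ there, also when $t=T$. Hence
$$\partial_tw(x,t)/q\le(t-\tau)^\beta\Phi(x).$$
The function $(t-\tau)^q\chi$ touches $w(\cdot,t)$ from below at $x$. So (4.1) gives $(t-\tau)^qL\chi(x)\le(t-\tau)^{p\beta}\Phi(x)^p$. Since $p\beta=q$, this proves (4.2).

By the choice of $\tau$,
$$\theta:=\Phi(x_*)/V(x_*)<1.$$
Since $w$ increases in $t$ and $w(\cdot,\tau)\le\tau^qV$, we have $\Phi\ge T^{-q}w(\cdot,\tau)$. Together with $V\ge1$, this gives
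$$\int_{\tau/4}^{\tau}\min\{u,1\}\,dt\le C\min\{\Phi,1\}\quad\text{on }M. \tag{4.3}$$

### Step 2. Local estimates

Call a pair $(x,s)$ *good* if $0<s\le1$ and $\mathrm{Ric}_h\ge-s^{-2}h$ on $B(x,100s)$. For good pairs the following standard facts hold, with constants depending only on $n$ and, in (G3), on $C_0$.

* **(G1)** For $y\in\bar B(x,s)$ we have $|B(x,4s)|\le C|B(y,s/2)|$. On $B=B(x,2s)$ we have $\langle|f-\langle f\rangle_B|\rangle_B\le Cs\langle|\nabla f|\rangle_B$. (Bishop–Gromov; Buser [Bu].)
* **(G2)** For $r\le8s$ there is a smooth $0\le\eta\le1$, equal to $1$ on $B(x,r)$ and supported in $B(x,2r)$, with $|\nabla\eta|^2+|\Delta\eta|\le Cr^{-2}$. (Cheeger–Colding [CC, Theorem 6.33].)
* **(G3)** There is $\sigma\in(0,1]$ such that, if $f>0$ and $\Delta f\le C_0s^{-2}f$ weakly on $B(x,8s)$, then $\langle f^\sigma\rangle_{B(x,4s)}\le Cf(x)^\sigma$. If $|\Delta f|\le C_0s^{-2}f$, then $f(x)\le C\inf_{B(x,s)}f$. (Moser's Harnack inequalities; see [SC].)

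On $B(x,100s)$ we have $-ns^{-2}\le R_h\le-1$. So (2.3) and (G2) give
$$V\le Cs^{-a}\quad\text{on }B(x,8s). \tag{4.4}$$
Since $\Phi\le V$, it follows that $|\Delta V|\le C(n)s^{-2}V$ and $\Delta\Phi\le C(n)s^{-2}\Phi$ there. Thus (G3) applies to both $V$ and $\Phi$, with $\sigma=\sigma(n)$.

Put $\phi=\Phi/V$.

**Claim.** *There is $\kappa=\kappa(n,\theta)>0$ such that, if $(x,s)$ is good and $\phi(x)\le\theta$, then*
$$\min_{\bar B(x,s)}\phi\le\frac{\phi(x)}{1+\kappa s^2}. \tag{4.5}$$

Let $m\le\theta$ be this minimum. Take $\eta$ from (G2) with $r=s/2$, and put
$$\chi=m\big(V+\kappa s^2V(x)\eta\big).$$
On $B(x,s)$ we have $V(x)\le CV\le CV^p$, by (G3) and $V\ge1$. Also $L\eta\ge-Cs^{-2}$. Hence
$$L\chi\ge m(1-C\kappa)V^p,\qquad \chi^p\le m\,\theta^{p-1}(1+C\kappa)^pV^p .$$
So $L\chi\ge\chi^p$ if $\kappa$ is small in terms of $n$ and $\theta$. Off the support of $\eta$ in $\bar B(x,s)$ we have $\chi=mV\le\Phi$. Lemma 2.2 gives $\chi(x)\le\Phi(x)$, which is (4.5).

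### Step 3. A chain of balls

Choose $A\ge1$ with $\sigma(\kappa A^2-\beta)\ge n+2$, and put $s_j=A/\sqrt j$.

Since $\mathrm{Ric}_h\ge-o(r^2)$, there is an integer $j_0\ge A^2$ such that $\mathrm{Ric}_h\ge-(j/A^2)h$ on $B(x_*,2A\sqrt j+100)$ for all $j\ge j_0$. So $(x,s_j)$ is good whenever $j\ge j_0$ and $d(x,x_*)\le2A\sqrt j$.

Set $x_{j_0}=x_*$, and let $x_{j+1}$ minimize $\phi$ on $\bar B(x_j,s_j)$. Then $\phi(x_j)\le\theta$ and $d(x_j,x_*)\le\sum_{i<j}s_i\le2A\sqrt j$. Thus every pair $(x_j,s_j)$ is good.

From now on, constants may depend on everything except $j$. By (4.5),
$$\phi(x_j)\le\prod_{i=j_0}^{j-1}\Big(1+\frac{\kappa A^2}i\Big)^{-1}\le Cj^{-\kappa A^2}.$$
Since $\phi$ is positive and continuous, $x_j$ leaves every compact set. By (4.4), $\Phi(x_j)\le Cj^{\beta-\kappa A^2}$.

Put $f=1-e^{-u}$, which is comparable to $\min\{u,1\}$. Using (4.3), the inequality $\min\{\Phi,1\}\le\Phi^\sigma$, and (G3), we obtain
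$$\int_{\tau/4}^\tau\langle f\rangle_{B(x_j,4s_j)}\,dt\le Cj^{-n-2}. \tag{4.6}$$

### Step 4. An energy estimate

Let $\Psi(u)=\beta^{-1}\int_0^uy^{p-1}e^{-y}\,dy$, so that $0\le\Psi(u)\le Cf$. Since $c_n\Delta u\le Lu\le q^{-1}\partial_t(u^p)$,
$$c_n|\nabla f|^2\le c_ne^{-u}|\nabla u|^2=c_ne^{-u}\Delta u-c_n\Delta f\le\partial_t\Psi(u)-c_n\Delta f.$$
Multiply by the cutoff from (G2) with centre $x_j$ and $r=2s_j$. Multiply also by a time cutoff supported in $(\tau/4,\tau)$ and equal to $1$ on $I=[\tau/2,3\tau/4]$. Integrating by parts and using (G1) and (4.6), we get
$$\int_I\langle|\nabla f|^2\rangle_{B(x_j,2s_j)}\,dt\le Cs_j^{-2}j^{-n-2}\le Cj^{-n-1}. \tag{4.7}$$

Define the smooth positive function
$$\omega=\big(f^{1/\beta}+|\nabla f|^2\big)^{1/2}.$$
Since $f\le1$, we have $\omega\le f^{2/n}+|\nabla f|$. Jensen's inequality, (4.6) and (4.7) give $\int_I\langle\omega\rangle_{B(x_j,2s_j)}\,dt\le Cj^{-2}$. We may therefore fix a time $t\in I$ at which
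$$\sum_j\langle\omega\rangle_{B(x_j,2s_j)}<\infty. \tag{4.8}$$

### Step 5. The contradiction

At this time the metric $\omega^2h$ is complete. Otherwise some divergent curve has finite $\omega^2h$-length. Its $h$-length is infinite, and both $|\nabla f|$ and $f^{1/a}$ are integrable along it with respect to $h$-arclength. So $f$ has a limit along the curve, and that limit is $0$. Eventually $u\le2f$ on the curve, so $u^{1/a}$ is integrable along it. This contradicts the completeness of $u(\cdot,t)^{1/\beta}h$.

Hence the distance $\rho$ from $x_*$ in the metric $\omega^2h$ is a proper function, and $|\nabla\rho|\le\omega$ almost everywhere. Put $B_j=B(x_j,s_j)$. Both $B_j$ and $B_{j+1}$ lie in $B(x_j,2s_j)$, and $s_{j+1}\ge s_j/2$. So (G1) gives
$$\big|\langle\rho\rangle_{B_{j+1}}-\langle\rho\rangle_{B_j}\big|\le C\langle\omega\rangle_{B(x_j,2s_j)}.$$
By (4.8), the means $\langle\rho\rangle_{B_j}$ are bounded. But the balls $B_j$ leave every compact set and $\rho$ is proper, so these means tend to infinity. This contradiction proves Theorem 4.1. ∎

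## 5. Proof of Theorem B

The next proposition needs no assumption on completeness or Ricci curvature.

**Proposition 5.1.** *Suppose that the conformal class of $g_0$ contains a metric with $R\le-1$. If a Yamabe flow on $[0,T]$ satisfies $g(0)=g_0$ and $g(t)\ge tg_\infty$, then $g=\hat g$ on $[0,T]$.*

*Proof.* Use $g_\infty$ as the background metric. Then $L=c_n\Delta+1$, $V=1$, and $t^\beta\le u\le\hat u$.

Put $D=\hat u-u$. Equation (2.1) determines all time derivatives at $t=0$ from the initial value, so $D$ vanishes to infinite order at $t=0$. With $\gamma=\beta+\frac12$, the function
$$\zeta=\int_0^T(t^{-\gamma}-T^{-\gamma})\,D\,dt$$
is therefore smooth and nonnegative. Integration by parts in time gives
$$L\zeta=\frac\gamma q\int_0^Tt^{-\gamma-1}(\hat u^p-u^p)\,dt. \tag{5.1}$$
We estimate the right side in two ways.

First, $\hat u^p-u^p\ge D^p$. Since $\gamma=\frac{\gamma+1}p+\frac1{2q}$, Hölder's inequality gives
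$$\zeta\le\Big(\int_0^Tt^{-\gamma-1}D^p\,dt\Big)^{1/p}\Big(\int_0^Tt^{-1/2}\,dt\Big)^{1/q}.$$
Thus $L\zeta\ge c\zeta^p$ for some $c>0$. Applying (3.2) to $c^\beta\zeta$ shows that $\zeta$ is bounded.

Second, $\hat u^p-u^p\ge pu^{p-1}D\ge ptD$. So (5.1) gives $L\zeta\ge(\gamma/\beta)\zeta$, that is, $c_n\Delta\zeta\ge\zeta/a$.

Suppose $\zeta\not\equiv0$. Choose an integer $k\ge a2^p$ and put $\xi=(\zeta/\sup\zeta)^k\in[0,1]$. Then $c_n\Delta\xi\ge2^p\xi$, so
$$L(1+\xi)\ge1+2^p\xi\ge(1+\xi)^p.$$
By (3.2), $1+\xi\le1$, a contradiction. Hence $\zeta=0$ and $D=0$. ∎

**Proof of Theorem B(1).** By Theorem A, $\hat g(t)\ge tg_\infty\ge th$ for all $t>0$. So $\hat g$ is instantaneously complete and $g_\infty$ is complete.

Any instantaneously complete flow starting at $g_0$ satisfies $g(t)\ge tg_\infty$ by Theorem 4.1. It equals $\hat g$ by Proposition 5.1.

If $v^{1/\beta}h$ is complete with $R=-1$, then Theorem 4.1 gives $(1+t)^\beta v\ge t^\beta V$ for all $t$. So $v\ge V$, and $v=V$ by (3.2). ∎

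**Proof of Theorem B(2).** Let $u\le\hat u$ be a solution on $[0,T]$ with initial value $u_0$, and put $\zeta=\int_0^T(T-t)(\hat u-u)\,dt$. Since $R_h\ge0$,
$$c_n\Delta\zeta\ge L\zeta=\frac1q\int_0^T(\hat u^p-u^p)\,dt\ge c\,\zeta^p.$$
With $b=(p-1)/2$, the function $F=(1+\zeta)^{-b}\in(0,1]$ satisfies
$$F\Delta F=-b(1+\zeta)^{-p}\Delta\zeta+\tfrac{b+1}b|\nabla F|^2.$$
The Omori–Yau maximum principle holds on complete manifolds with $\mathrm{Ric}\ge-C(1+r^2)$ [PRS]. It provides a sequence of points along which $F\to\inf F$, $|\nabla F|\to0$ and $\liminf\Delta F\ge0$. The two displays force $\zeta/(1+\zeta)\to0$ along this sequence. Thus $\inf F=1$, so $\zeta=0$. ∎

## 6. Domains in closed manifolds

In this section the background metric is $\bar g$, and $\delta=d_{\bar g}(\cdot,K)$.

By Loewner–Nirenberg [LN] and Aviles–McOwen [AM], each $\Omega_j$ carries a positive solution $V_j$ of $LV_j=V_j^p$ that tends to infinity at $\partial\Omega_j$. By Lemma 2.2 and elliptic estimates, the $V_j$ decrease to a solution $V\ge0$ on $M$. By (2.3), $V\le C\delta^{-a}$. By the strong maximum principle, either $V\equiv0$ or $V>0$.

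### Proof of Theorem C

We first show that $V\ge c\delta^{-a}$. Since $\alpha>a$, we can fix $b$ with $n-2=2a<b<\alpha+a$.

Let $x\in M$ with $r=\delta(x)$ small, and let $y_0\in K$ be a nearest point. By thickness and Frostman's lemma [Mat, Theorem 8.8], there is a probability measure $\mu$ on $K\cap\bar B(y_0,r)$ with $\mu(B(z,\rho))\le C(\rho/r)^\alpha$ for all $z$ and $\rho$. Put
$$I_e(z)=\int d(z,y)^{-e}\,d\mu(y),\qquad F=r^{b-a}I_b,\qquad v=F-4^{-b}r^{-a}.$$

Since $0<b-a<\alpha$, we have $I_{b-a}\le Cr^{a-b}$. Since $b=\frac{b+2}p+\frac{b-a}q$, Hölder's inequality gives $I_b^p\le I_{b+2}I_{b-a}^{p-1}$. Therefore
$$F^p\le Cr^{b-a}I_{b+2}.$$

For small $d=d(\cdot,y)$ we have $\Delta d^{-b}=\big(b(b+2-n)+O(d^2)\big)d^{-b-2}$, and $b(b+2-n)>0$. On $M\cap B(y_0,5r)$ we also have $|R_{\bar g}v|\le Cr^2\cdot r^{b-a}I_{b+2}$. So for small $r$,
$$Lv\ge c\,r^{b-a}I_{b+2}\ge c'v_+^p\quad\text{on }M\cap B(y_0,5r),$$
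with $c'>0$ independent of $x$.

On $\partial B(y_0,5r)$ we have $v\le0$. Lemma 2.2 on $\Omega_j\cap B(y_0,5r)$ gives $V_j\ge(c')^\beta v$. Since $v(x)\ge(2^{-b}-4^{-b})r^{-a}$, we get $V(x)\ge c\,\delta(x)^{-a}$.

Thus $V>0$, and $V\asymp\delta^{-a}$ on $M$. The metric $h=V^{1/\beta}\bar g\asymp\delta^{-2}\bar g$ is complete and has $R_h=-1$. Interior elliptic estimates on balls of radius comparable to $\delta$ give $|\nabla^iV|\le C\delta^{-i}V$ for $i=1,2$. So $h$ has bounded curvature, and Theorem B(1) applies. ∎

### Proof of Theorem D

If a complete conformal metric $h$ with $R_h=-1$ exists, then $\hat g(t)\ge th$ is instantaneously complete.

Conversely, let $u$ be an instantaneously complete solution with $u(\cdot,0)=1$. Choose $C_1\ge1$ with $C_1^{p-1}\ge\sup|R_{\bar g}|$. Then $L(V_j+C_1)\le(V_j+C_1)^p$. Lemma 2.1 gives $u\le(1+t)^\beta(V_j+C_1)$ on $\Omega_j$. Letting $j\to\infty$, we see that
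$$g_1=(V+C_1)^{1/\beta}\bar g$$
is complete. Since $\bar g|_M$ is incomplete, $V\not\equiv0$. It now suffices to show that $\inf_MV>0$, for then $V^{1/\beta}\bar g$ is comparable to $g_1$.

As $g_1$ is complete, there are compactly supported Lipschitz functions $0\le\eta_i\uparrow1$ on $M$ with $|\nabla\eta_i|_{g_1}\le1/i$. On $\{V<1\}$ we then have $|\nabla\eta_i|_{\bar g}\le C/i$. On that set we also have $|\Delta V|\le\Lambda V$ for a constant $\Lambda$.

Let $f=(1-V)_+$ on $M$ and $f=0$ on $N\setminus M$. Then
$$\int|\nabla(\eta_if)|^2=\int\eta_i^2f\,\Delta V+\int f^2|\nabla\eta_i|^2\le C,$$
so $f\in H^1(N)$.

Given $0\le\varphi\in C^\infty(N)$, test the inequality $\Delta V\le\Lambda V$ with $\eta_i\varphi\min\{f/\varepsilon,1\}$. Discard the nonnegative term containing $|\nabla f|^2$. Let $i\to\infty$ and then $\varepsilon\to0$. The result is
$$\int_N\nabla f\cdot\nabla\varphi\le\Lambda\int_N(1-f)\varphi.$$
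So $1-f$ is nonnegative, not identically zero, and satisfies $\Delta(1-f)\le\Lambda(1-f)$ weakly on the closed manifold $N$. By the weak Harnack inequality it has a positive lower bound. Hence $\inf_MV>0$. ∎

## 7. Proof of Theorem E

We construct a complete scalar-flat metric from a Newtonian potential, as in work of Karakhanyan [K] and Deng [D]. We choose the potential so that, in addition, its $p$-th power has a much smaller potential. This is a form of stochastic incompleteness, which Grillo–Ishige–Muratori [GIM] showed causes nonuniqueness for fast diffusion. The two requirements are compatible because $\sum1/k$ diverges while $\sum1/k^2$ converges.

### The set

Let $\lambda=2^{-n/a}<1/4$ and $r_k=(k+1)\lambda^k$. Then $\lambda\le r_{k+1}/r_k\le2\lambda<1/2$.

Start from the unit cube in $\mathbb R^n$. At stage $k$, replace each cube of side $r_k$ by its $2^n$ corner cubes of side $r_{k+1}$. Let $K$ be the resulting Cantor set. Let $\mu$ be the probability measure on $K$ that gives each cube of generation $k$ the mass $2^{-nk}=(r_k/(k+1))^a$.

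Transfer $K$ and $\mu$ to $S^n$ by stereographic projection, and use the round metric $\bar g$ as background. The complement $M=S^n\setminus K$ is connected. Put
$$\delta=d(\cdot,K),\qquad\ell(r)=\log(100/r),\qquad m(r)=(r/\ell(r))^a.$$
Since $\ell(r_k)\asymp k+1$,
$$\mu(B(y,r))\asymp m(r)\qquad(y\in K,\ 0<r\le16). \tag{7.1}$$

A ball of radius $\rho\le r$ has mass at most $C\rho^a\ell(r)^{-a}$. With (7.1), this shows that $K$ is $a$-thick. Also $2^{nk}r_k^\alpha\to0$ for every $\alpha>a$. So $\dim_HK=a=(n-2)/2$.

### Two potentials

Let $G=(-L)^{-1}$ on $S^n$. Its kernel is comparable to $d(x,y)^{-2a}$, so for any finite measure $\nu$,
$$G\nu(x)\asymp\int_0^8\nu(B(x,r))\,r^{-2a}\,\frac{dr}r. \tag{7.2}$$
Put $H=G\mu$. By (7.1) and (7.2),
$$LH=0,\qquad H\asymp\big(\delta\,\ell(\delta)\big)^{-a}\qquad\text{on }M. \tag{7.3}$$
The metric $g_H=H^{1/\beta}\bar g\asymp(\delta\,\ell(\delta))^{-2}\bar g$ is scalar-flat. It is complete, because the proper function $\log\ell(\delta)$ is Lipschitz with respect to it.

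Now let $\nu=H^p\,d\mathrm{vol}$ on $M$. We claim that
$$\nu(B(y,r))\asymp m(r)/\ell(r)\qquad(y\in K,\ 0<r\le16). \tag{7.4}$$

For the upper bound, let $\rho\le r$. By (7.1), the set $B(y,r)\cap\{\delta\le\rho\}$ is covered by at most $Cm(r)/m(\rho)$ balls of radius $2\rho$. So the part of $B(y,r)$ where $\rho/2<\delta\le\rho$ has $\nu$-mass at most
$$C\,\frac{m(r)}{m(\rho)}\,\rho^n\big(\rho\,\ell(\rho)\big)^{-a-2}=C\,\frac{m(r)}{\ell(\rho)^2}.$$
Summing over $\rho=2^{-i}r$ gives the upper bound.

For the lower bound, each cube of generation $k$ contains a central ball of radius comparable to $r_k$, disjoint from its subcubes, on which $\delta\asymp r_k$. These balls are pairwise disjoint, and each has $\nu$-mass comparable to $2^{-nk}(k+1)^{-2}$. Summing over the descendants of a cube of size comparable to $r$ inside $B(y,r)$ proves (7.4).

Put $P=G\nu$, so that $LP=-H^p$ on $M$. In (7.2), the radii $r\le\delta/2$ contribute at most $C\delta^2H^p\asymp H/\ell(\delta)^2$. By (7.4), the remaining radii contribute an amount comparable to $H/\ell(\delta)$. Thus
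$$E:=P/H\asymp1/\ell(\delta). \tag{7.5}$$
In particular, $E\to0$ and $H\to\infty$ as $\delta\to0$.

### Subsolutions

For $b\ge0$ define
$$v_b=H\,(b+E/\beta)^{-\beta}.$$
Expressions of this form appear in Grigor'yan–Verbitsky [GV]. Since $LH=0$, for any smooth function $F$ we have
$$L\big(HF(E)\big)=F'(E)\,LP+c_nHF''(E)|\nabla E|^2.$$
The function $F(E)=(b+E/\beta)^{-\beta}$ is convex and satisfies $F'=-F^p$. Hence
$$Lv_b\ge v_b^p. \tag{7.6}$$

### Proof of the four statements

**1.** Fix $b>0$ and put $\bar u=1+(t/b)^\beta H$. This function increases in $t$ and satisfies $L\bar u=-n(n-1)<0$, so it is a supersolution. It lies above the subsolution $t^\beta v_b$.

Solve (2.1) on $\Omega_j$ with initial and boundary data $\bar u$. By Lemma 2.1, the solutions lie between $t^\beta v_b$ and $\bar u$, and decrease with $j$. Using also (2.4), they converge locally smoothly on $M\times[0,\infty)$ to a solution $u_b$ with $u_b(\cdot,0)=1$ and
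$$t^\beta H\,(b+E/\beta)^{-\beta}\le u_b\le1+(t/b)^\beta H. \tag{7.7}$$
As $t^{-\beta}\bar u$ is nonincreasing, the scaling argument of Section 3 gives $R\ge-1/t$.

By (7.5) and (7.7), for each $t>0$,
$$u_b/H\to(t/b)^\beta\quad\text{as }\delta\to0.$$
So each time slice with $t>0$ is comparable to the complete metric $g_H$. Different values of $b$ give different metrics at every $t>0$.

**2.** As in Section 3, $t^{-\beta}u_b$ decreases as $t\to\infty$ to a solution $W_b$ of $LW_b=W_b^p$. By (7.7), $v_b\le W_b\le b^{-\beta}H$, so $W_b/H\to b^{-\beta}$ as $\delta\to0$. The metrics $W_b^{1/\beta}\bar g$ are therefore complete and pairwise distinct, and have $R=-1$.

**3.** The constant family $g_H$ is a complete flow. The largest flow starting at $g_H$ satisfies $\hat u\ge\max\{H,t^\beta v_0\}$, by Theorem A and (3.1), so it is complete too. The two flows differ at every $t>0$, since $v_0/H\to\infty$ as $\delta\to0$.

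**4.** Let
$$h=v_0^{1/\beta}\bar g=\beta E^{-1}g_H\asymp\delta^{-2}\ell(\delta)^{-1}\bar g.$$
By (7.6), $R_h\le-1$. The proper function $\ell(\delta)^{1/2}$ is $h$-Lipschitz. So $h$ is complete, and $\ell(\delta)\le C(1+r)^2$, where $r$ is the $h$-distance from a fixed point.

We have $LH=0$, $LP=-H^p$ and $\delta^2H^p\le CP$. Interior estimates on balls of radius $\delta/2$ therefore give
$$|\nabla^i\log H|+|\nabla^i\log P|\le C\delta^{-i}\qquad(i=1,2).$$
The formula for curvature under a conformal change yields $|\mathrm{Rm}_h|_h\le C\ell(\delta)\le C(1+r)^2$.

By the same estimates, the complete metric $E^{-2}g_H\asymp\delta^{-2}\bar g$ has bounded curvature. ∎
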